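\documentclass[12pt]{amsart}
\usepackage{amsmath, amsthm, amssymb, amsfonts}

\def\R{{\mathbb R}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[The Laplace-Leray commutator in rough domains]{Strict control of the
Laplace-Leray commutator in domains with corners, cracks and fractal boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 35Q30; Secondary 65M12, 76D05}

\begin{abstract}
In a smooth domain, the commutator of the Laplacian and the Leray projection is
strictly smaller than the Laplacian in $L^2$, up to lower-order terms. Liu, Liu
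and Pego based their theory of the extended Navier-Stokes equations on this
fact, and Cozzi and Pego showed that a single corner destroys it. We prove that
strict control holds in the dual norm of $H_0(\dv)$, uniformly in the resolvent
parameter, on every bounded Lipschitz domain in $\R^N$ and more generally on
every bounded inner uniform domain. A bounded simply connected planar domain has
this property if and only if it is a John domain. For polygons we find the
optimal constant at leading order. In two and three dimensions we deduce local
well-posedness of the extended equations, and unconditional $H^1$ stability and
convergence of time stepping with explicit pressure and convection, in all these
domains. We also show that no bounded weight can restore the $L^2$ estimate at a
corner of angle $5\pi/4$ or more.
\end{abstract}
\maketitle

\section{Introduction}\label{Introduction}

This paper concerns the commutator $[\Delta,P]=\Delta P-P\Delta$ in a bounded
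domain $\Omega\subset\R^N$, $N\ge2$, whose boundary is not smooth. Here $P$ is
the Leray projection, that is, the orthogonal projection of $L^2(\Omega,\R^N)$
onto the closure of the divergence-free test fields. The range of $Q=I-P$
consists of all square integrable gradients. We write $\|\cdot\|$ and
$\ip{\cdot}{\cdot}$ for the norm and inner product of $L^2$, and we put
$V=H^1_0(\Omega,\R^N)$. The subject begins with the following result of Liu, Liu
and Pego \cite{LLP}.

\begin{theorem}\label{T.LLP}
If $\partial\Omega$ is $C^3$ and $\beta>\frac12$, there is a constant $C$ such that
\begin{equation}\label{E.LLP}
\|[\Delta,P]u\|^2\le\beta\|\Delta u\|^2+C\|\nabla u\|^2
\qquad\text{for all }u\in H^2\cap V .
\end{equation}
\end{theorem}

The commutator is the viscous part of the Navier-Stokes pressure gradient. Since
one can take $\beta<1$, the pressure can be treated as a perturbation of the
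viscous term. Liu et al.\ drew two conclusions from this. The first is the local
well-posedness, for arbitrary data in $V$, of the extended Navier-Stokes equations
\begin{equation}\label{E.ext}
\partial_tu=P(\Delta u+f-u\cdot\nabla u)+\nabla\dv u,\qquad u|_{\partial\Omega}=0,
\end{equation}
in which no constraint is placed on $\dv u$. (We set the viscosity to $1$.
Systems of this kind go back to Grubb and Solonnikov \cite{GrS}.) The second is
the stability in $V$, with no restriction on the time step $\tau$, of the scheme
\begin{equation}\label{E.LLPscheme}
\frac{u^{n+1}-u^n}{\tau}-\Delta u^{n+1}+[\Delta,P]u^n=P(f^n-u^n\cdot\nabla u^n),
\qquad u^{n+1}\in V .
\end{equation}
The theory of (\ref{E.ext}) in smooth domains was continued in \cite{IPZ,IIKPZ}.
Theorem~\ref{T.LLP} also underlies the analysis of higher-order schemes, as in
\cite{HS}.

Most domains used in computation have corners. Cozzi and Pego \cite{CP} proved
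that (\ref{E.LLP}) fails for every $\beta<1$ in any planar domain with a
\emph{straight corner}, meaning a boundary point near which $\Omega$ coincides
with a sector of angle $\sigma\in(0,2\pi)$, $\sigma\ne\pi$. Prompted by the
computations of Soane and Rostamian \cite{SR} in non-convex polygons, they
proposed weighted $L^2$ norms as a remedy, and they found the best constants for
power weights in an infinite sector. The underlying question is whether strict
control, together with its two consequences, can be recovered in bounded domains
with corners.

We show that it can, in a class of domains much larger than polygons and
polyhedra. Weights do not suffice for this purpose, however, because at a
reentrant corner the commutator can exceed the Laplacian \emph{at every point}.

\begin{theorem}\label{T.weights}
Let $\Omega\subset\R^2$ be a bounded domain with a straight corner of angle
$\sigma\in[5\pi/4,2\pi)$. There is $\beta_0>1$, depending only on $\sigma$, with
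the following property. For every $C_0\ge0$ there is a nonzero $u\in V$, with
$\Delta u$ bounded and equal to zero near the vertex, such that
\[
|[\Delta,P]u|^2\ge\beta_0|\Delta u|^2+C_0|\nabla u|^2\qquad\text{a.e. in }\Omega .
\]
\end{theorem}

In the L-shaped domain, for example, no weighted version of (\ref{E.LLP}) with
$\beta\le1$ and a positive bounded weight can hold for all solutions of the
Dirichlet problem. This does not conflict with \cite{CP}, where the fields vanish
near the vertex. Our field has the singularity $r^{\pi/\sigma}$ that is typical of
solutions of the Dirichlet problem.

We therefore use a norm of a different kind. Let $Y$ be the space of
distributions $F=f+\nabla q$ with $f\in L^2(\Omega,\R^N)$ and $q\in L^2(\Omega)$.
For $\lambda>0$ put
\begin{equation}\label{E.Y}
\|F\|_{Y_\lambda}^2=\min\left\{\lambda^{-1}\|f\|^2+\|q\|^2:\ F=f+\nabla q\right\}.
\end{equation}
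The formula $P(f+\nabla q)=Pf$ extends $P$ to $Y$ without ambiguity. On the space
\[
\D=\{u\in V:\Delta u\in Y\},
\]
which contains every $u\in V$ with $\Delta u\in L^2$, we then have
\begin{equation}\label{E.comm}
[\Delta,P]u=Q\Delta u-\nabla\dv u\in Y .
\end{equation}
Let $\beta(\Omega)$ be the smallest constant $\beta$ such that
\begin{equation}\label{E.main}
\|[\Delta,P]u\|_{Y_\lambda}^2\le\beta\,\|\lambda u-\Delta u\|_{Y_\lambda}^2
\qquad\text{for all }u\in\D\text{ and all }\lambda>0 .
\end{equation}
One should think of $\lambda$ as the reciprocal of a time step. It is the
uniformity in $\lambda$ that makes (\ref{E.main}) useful for evolution problems.

To describe the domains we need two standard notions. Let $\delta(x)$ be the
distance from $x$ to $\partial\Omega$, and let $\rho(x,y)$ be the infimum of the
lengths of curves that join $x$ to $y$ in $\Omega$. Curves are always
parametrized by arclength.

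\begin{definition}
A bounded domain $\Omega$ is a \emph{John domain} with constant $c>0$ if there is
$x_0\in\Omega$ such that each $x\in\Omega$ is joined to $x_0$ by a curve $\xi$ in
$\Omega$ with $\xi(0)=x$ and $\delta(\xi(t))\ge ct$. It is \emph{inner uniform} if
there is $A\ge1$ such that any $x,y\in\Omega$ are joined by a curve
$\xi:[0,\ell]\to\Omega$ with
\begin{equation}\label{E.unif}
\ell\le A\rho(x,y),\qquad \delta(\xi(t))\ge A^{-1}\min\{t,\ell-t\}.
\end{equation}
\end{definition}

Bounded Lipschitz domains are inner uniform. So are the slit disk, the interior
of a cardioid, and the Koch snowflake. Our main theorem is the following.

\begin{theorem}\label{T.main}
Let $\Omega\subset\R^N$ be a bounded domain. Then $\beta(\Omega)\le1$. Moreover:
\begin{itemize}
\item[(i)] If $\Omega$ is inner uniform, then $\beta(\Omega)<1$.
\item[(ii)] If $N=2$ and $\Omega$ is simply connected, then $\beta(\Omega)<1$ if
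and only if $\Omega$ is a John domain.
\end{itemize}
\end{theorem}

Thus corners and cracks are no obstacle to strict control, while outward cusps
are. For polygons we can determine the best constant at leading order.

\begin{theorem}\label{T.polygon}
Let $\Omega\subset\R^2$ be a Lipschitz polygon with interior angles $\sigma_j$,
and let
\[
\beta_*=\frac14\left(1+\max_j\frac{|\sin\sigma_j|}{\sigma_j}\right)^2<1 .
\]
If $\beta>\beta_*$, there is $C$ such that
$\|[\Delta,P]u\|_{Y_1}^2\le\beta\|\Delta u\|_{Y_1}^2+C\|u\|^2$ for all $u\in\D$.
If $\beta<\beta_*$, there is no such $C$.
\end{theorem}

We turn to the consequences for the dynamics. Since $H^2$ regularity is not
available, we interpret (\ref{E.ext}) in integrated form. A \emph{solution} with
initial value $u_0$ is a field $u\in L^\infty(0,T;V)\cap C([0,T];L^2)$ such that,
for each $t\in[0,T]$,
\begin{equation}\label{E.sol}
\begin{split}
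&Z(t):=\int_0^t(\Delta u+f-u\cdot\nabla u)\,ds\ \in Y,\\
&u(t)=u_0+PZ(t)+\nabla\int_0^t\dv u\,ds .
\end{split}
\end{equation}
We write the time discretization in terms of $u^n\in V$ and a pressure gradient
$G^n\in QY$:
\begin{equation}\label{E.scheme}
\begin{split}
&\frac{u^{n+1}-u^n}{\tau}-\Delta u^{n+1}+G^n=F^n,\\
&G^{n+1}=G^n+Q\,\frac{u^{n+1}-u^n}{\tau}-\nabla\dv u^{n+1},
\end{split}
\end{equation}
where
\begin{equation}\label{E.data}
G^0=[\Delta,P]u^0,\qquad F^n=R(f^n-u^n\cdot\nabla u^n),\qquad R=I\text{ or }R=P .
\end{equation}
We allow $R=P$ only when $\Omega$ is Lipschitz. In that case $P$ extends to a
bounded projection on $L^{3/2}$ with kernel $\nabla W^{1,3/2}$ \cite{FMM,M}, so
(\ref{E.comm}) makes sense when $\Delta u\in L^{3/2}+\nabla L^2$. Applying $Q$ to
the first line of (\ref{E.scheme}) then gives $G^n=[\Delta,P]u^n$ for all $n$.
Hence the choice $R=P$ is exactly the scheme (\ref{E.LLPscheme}). The choice
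$R=I$ makes sense in any domain and is the first-order consistent splitting
scheme of Guermond and Shen \cite{GS}.

\begin{theorem}\label{T.dyn}
Let $\Omega\subset\R^N$, $N\in\{2,3\}$, be a bounded inner uniform domain. There
are $c,C>0$, depending only on $\Omega$, such that the following holds for all
$M>0$, with $T=cM^{-4}$.
\begin{itemize}
\item[(i)] Let $\tau>0$ and $u^0\in V$, and suppose
\[
\|\nabla u^0\|^2+\tau\|\Delta u^0\|^2+\tau\sum_n\|f^n\|^2\le M^2 .
\]
Then the solution of (\ref{E.scheme})--(\ref{E.data}) satisfies
$\|\nabla u^n\|\le CM$ for $n\tau\le2T$.
\item[(ii)] Let $u_0\in V$, and suppose
$\|\nabla u_0\|^2+\int_0^\infty\|f\|^2dt\le M^2$. Then (\ref{E.ext}) has a unique
solution $u$ on $[0,T]$ with initial value $u_0$. If $\dv u_0=0$, then $\dv u=0$
and $u$ solves the Navier-Stokes equations.
\item[(iii)] In the setting of {\rm(ii)}, let $u^0=(I-\tau\Delta)^{-1}u_0$ and let
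$f^n$ be the mean of $f$ over $(n\tau,(n+1)\tau)$. Then the piecewise linear
interpolant of $(u^n)$ converges to $u$ as $\tau\to0$, in $C([0,T];L^2)$ and
weak-$*$ in $L^\infty(0,T;V)$.
\end{itemize}
\end{theorem}

Here and below, inverses of $\Delta$ and $\lambda-\Delta$ carry Dirichlet
conditions. Energy estimates in $L^2$ for schemes of the form (\ref{E.scheme}) are
known and require no smoothness \cite{GS,NP}. Convergence of other projection
methods to weak solutions in Lipschitz domains is also known; see \cite{W}. The
point of Theorem~\ref{T.dyn} is the bound in $V$, with explicit convection and with
data that are neither smooth nor solenoidal. This is the bound for which
\cite{LLP} needed Theorem~\ref{T.LLP}.

The proof of Theorem~\ref{T.main} rests on the observation that (\ref{E.main})
with $\beta<1$ is equivalent to the uniform inf-sup condition associated with the
Cahouet-Chabard preconditioner \cite{CC}. Mardal, Sch\"oberl and Winther
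\cite{MSW} proved that condition for Lipschitz domains by means of the Bogovski\u{\i}
operator. To reach rougher domains we add up local inf-sup inequalities at the
length scale $\lambda^{-1/2}$. The idea of adding local inequalities comes from
finite element theory \cite{BN}, and it is used for slender domains in
\cite{SKKM}. Theorem~\ref{T.polygon} relies on the computation of the essential
Cosserat spectrum in \cite{CCDL}. We do not treat spatial discretization, nor the
weighted estimate conjectured in \cite{CP} for convex polygons.

Theorem~\ref{T.main} is proved in Sections~\ref{S.dual} and~\ref{S.local}, and
Theorem~\ref{T.polygon} in Section~\ref{S.polygon}. Sections~\ref{S.dyn}
and~\ref{S.weights} contain the proofs of Theorems~\ref{T.dyn}
and~\ref{T.weights}.

\section{Preliminary reduction by duality}\label{S.dual}

In this section $\Omega$ is an arbitrary bounded domain and $\lambda>0$. We show
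that in the norm (\ref{E.Y}) the commutator becomes the product of an orthogonal
projection and a self-adjoint contraction.

\subsection{}
Let $X=H_0(\dv)$ be the space of $v\in L^2(\Omega,\R^N)$ such that
$\dv v\in L^2$ and $\ip{v}{\nabla h}=-\ip{\dv v}{h}$ for all $h\in H^1(\Omega)$.
It contains both $V$ and $PL^2$. The forms
\[
a_\lambda(u,v)=\lambda\ip uv+\ip{\nabla u}{\nabla v},\qquad
b_\lambda(u,v)=\lambda\ip uv+\ip{\dv u}{\dv v}
\]
define norms $\|\cdot\|_{V_\lambda}$ on $V$ and $\|\cdot\|_{X_\lambda}$ on $X$. We
write $\|\cdot\|_{V_\lambda^*}$ for the norm on $V^*=H^{-1}$ dual to the first of
these. Since $\|\dv v\|\le\|\nabla v\|$ on $V$, we have
\begin{equation}\label{E.ab}
\|v\|_{X_\lambda}\le\|v\|_{V_\lambda}\qquad\text{for }v\in V .
\end{equation}
Since $\dv Pv=0$, the operators $P$ and $Q$ are orthogonal projections in
$X_\lambda$.

Give the pairs $(f,q)$ the Hilbert norm $(\lambda^{-1}\|f\|^2+\|q\|^2)^{1/2}$. The
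pairs with $f+\nabla q=0$ are the pairs $(-\nabla h,h)$ with $h\in H^1$. Their
orthogonal complement consists of the pairs $(\lambda z,-\dv z)$ with $z\in X$.
Therefore
\[
B_\lambda=\lambda-\nabla\dv
\]
is an isometry of $X_\lambda$ onto $Y_\lambda$. It commutes with $P$ and $Q$. An
element $F=f+\nabla q$ of $Y$ acts on $X$ by $F(v)=\ip fv-\ip q{\dv v}$, and
$(B_\lambda z)(v)=b_\lambda(z,v)$. Thus $Y_\lambda$ is the dual of $X_\lambda$.

\subsection{}
Let $\beta_\lambda$ be the best constant in (\ref{E.main}) for one fixed
$\lambda$, and let
\begin{equation}\label{E.gamma}
\gamma_\lambda=\inf_{0\ne G\in QY}\frac{\|G\|_{V_\lambda^*}^2}{\|G\|_{Y_\lambda}^2}\in[0,1].
\end{equation}

\begin{lemma}\label{L.dual}
We have $(1-\gamma_\lambda)^2\le\beta_\lambda\le1-\gamma_\lambda$.
\end{lemma}

\begin{proof}
The operator $K=(\lambda-\Delta)^{-1}B_\lambda$ is a bijection from $X$ onto $\D$.
It satisfies $a_\lambda(Kz,v)=b_\lambda(z,v)$ for $v\in V$. Hence
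$b_\lambda(z,Kz')=a_\lambda(Kz,Kz')$, so $K$ is self-adjoint on $X_\lambda$. By
(\ref{E.ab}),
\[
0\le b_\lambda(z,Kz)=\|B_\lambda z\|^2_{V_\lambda^*}\le\|z\|_{X_\lambda}^2 .
\]
Thus $0\le K\le I$ and $\|Q(I-K)Q\|=1-\gamma_\lambda$, where operator norms are
taken on $X_\lambda$.

Let $u=Kz$. Then $\|\lambda u-\Delta u\|_{Y_\lambda}=\|z\|_{X_\lambda}$, and
(\ref{E.comm}) gives
\begin{equation}\label{E.factor}
[\Delta,P]u=Q\bigl(B_\lambda u-(\lambda-\Delta)u\bigr)=-B_\lambda Q(I-K)z .
\end{equation}
It follows that
\[
\beta_\lambda=\|Q(I-K)\|^2=\|Q(I-K)^2Q\| .
\]
The middle expression is at least $\|Q(I-K)Q\|^2$. The last one is at most
$\|Q(I-K)Q\|$, because $0\le(I-K)^2\le I-K$.
\end{proof}

In particular $\beta(\Omega)\le1$, and $\beta(\Omega)<1$ if and only if
$\inf_{\lambda>0}\gamma_\lambda>0$.

\section{Localization at the viscous length}\label{S.local}

We use the following theorem of Acosta, Dur\'an and Muschietti \cite{ADM}; for the
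dependence of the constant see \cite[Theorem 5.2]{DRS}. If $D\subset\R^N$ is a John
domain and $g\in L^2(D)$ has mean zero, then there is $v\in H^1_0(D,\R^N)$ with
\begin{equation}\label{E.div}
\dv v=g,\qquad \|\nabla v\|_{L^2(D)}\le C\|g\|_{L^2(D)},
\end{equation}
where $C$ depends only on $N$ and the John constant of $D$.

\subsection{}
We first cover an inner uniform domain by John domains of any prescribed size.
Constructions of this type are standard in the theory of uniform domains.

\begin{lemma}\label{L.cover}
Let $\Omega$ be inner uniform. Then $\Omega$ is a John domain. For every
$\varepsilon>0$ there are finitely many John domains $D_i\subset\Omega$, and locally
Lipschitz functions $\theta_i\ge0$ on $\Omega$ that vanish outside $D_i$, such that
\[
\diam D_i\le C\varepsilon,\qquad \sum_i 1_{D_i}\le C,\qquad
\sum_i\theta_i=1,\qquad |\nabla\theta_i|\le C/\varepsilon .
\]
The constant $C$ and the John constant of $D_i$ are independent of $\varepsilon$
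and $i$.
\end{lemma}

\begin{proof}
Let $d=\diam\Omega$, and assume first that $\varepsilon\le d/2$. Given
$x\in\Omega$, choose $y\in\Omega$ with $|x-y|\ge\varepsilon/2$. Let $z(x)$ be the
point at arclength $\varepsilon/4$ on a curve (\ref{E.unif}) from $x$ to $y$. Then
\begin{equation}\label{E.cork}
\rho(x,z(x))\le\varepsilon/4,\qquad \delta(z(x))\ge\varepsilon/(4A).
\end{equation}
Put $r=\min\{\delta,\varepsilon\}$, which is a $1$-Lipschitz function. Suppose a
curve (\ref{E.unif}) has length $\ell\le L\varepsilon$ and ends at one of the points
$z(x)$. Then
\begin{equation}\label{E.carrot}
r(\xi(t))\ge ct\qquad\text{for }0\le t\le\ell,
\end{equation}
where $c>0$ depends only on $A$ and $L$. Indeed, if $\ell-t\le\varepsilon/(8A)$ then
$\delta(\xi(t))\ge\varepsilon/(8A)$. Otherwise
$\delta(\xi(t))\ge A^{-1}\min\{t,\varepsilon/(8A)\}$. In both cases we conclude by
using $t\le L\varepsilon$.

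Every curve (\ref{E.unif}) has length at most $Ad$, as one sees by taking
$t=\ell/2$. So (\ref{E.carrot}) with $\varepsilon=d/2$ shows that $\Omega$ is a John
domain. For $\varepsilon>d/2$ we may therefore take $D_1=\Omega$ and $\theta_1=1$.

For $\varepsilon\le d/2$, let $\{x_i\}$ be a maximal set with
$\rho(x_i,x_j)\ge\varepsilon$ for $i\ne j$, and let $z_i=z(x_i)$. By (\ref{E.cork}),
the Euclidean balls $B(z_i,\varepsilon/(4A))$ are disjoint subsets of $\Omega$. In
particular the set $\{x_i\}$ is finite. Join each $x$ with
$\rho(x,x_i)<2\varepsilon$ to $z_i$ by a curve (\ref{E.unif}); its length is at most
$3A\varepsilon$. Let $D_i$ be the union of the open balls $B(z,r(z))$, where $z$ runs
over all points of all these curves. Then $D_i\subset\Omega\cap B(z_i,C\varepsilon)$.
A comparison of volumes with the disjoint balls above bounds $\sum1_{D_i}$.

To check the John condition in $D_i$, let $y\in B(z,r(z))$, where $z=\xi(t_0)$ lies
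on one of the curves. Travel from $y$ to $z$ along the segment, and then to $z_i$
along $\xi$. On the segment, the distance to $\partial D_i$ is at least the length
travelled. At $\xi(t)$, $t\ge t_0$, the distance to $\partial D_i$ is at least
$r(\xi(t))$. By (\ref{E.carrot}), the length travelled is at most
\[
r(z)+t-t_0\le r(\xi(t))+2(t-t_0)\le(1+2/c)\,r(\xi(t)).
\]
So $D_i$ is a John domain with constant $(1+2/c)^{-1}$.

Finally, the functions $\tilde\theta_i=\max\{0,2-\rho(\cdot,x_i)/\varepsilon\}$
vanish outside $D_i$ and satisfy $|\nabla\tilde\theta_i|\le1/\varepsilon$. By
maximality, $\sum\tilde\theta_i\ge1$. We take
$\theta_i=\tilde\theta_i/\sum_j\tilde\theta_j$.
\end{proof}

We record two consequences of (\ref{E.div}) for $D=\Omega$. First, it implies the
Poincar\'e inequality in $H^1(\Omega)$. By truncation, every function with gradient
in $L^2$ is then itself in $L^2$, so that
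\begin{equation}\label{E.range}
QL^2=\nabla H^1,\qquad QY=\nabla L^2 .
\end{equation}
In particular $V_0=\{v\in V:\dv v=0\}$ is a dense subspace of $PL^2$. Second,
$\dv:V\to L^2$ has closed range. Hence an element of $V^*$ vanishes on $V_0$ if and
only if it belongs to $\nabla L^2$.

\subsection{}
We now prove part (i) of Theorem~\ref{T.main}. Fix $\lambda>0$ and apply
Lemma~\ref{L.cover} with $\varepsilon=\lambda^{-1/2}$. By (\ref{E.range}), any
$G\in QY$ has the form $G=\nabla q$ with $q\in L^2$. Let $q_i$ be the mean of $q$
over $D_i$, and put
\[
E=\sum_i\|q-q_i\|_{L^2(D_i)}^2,\qquad h=\sum_iq_i\theta_i .
\]
Then $q-h=\sum(q-q_i)\theta_i$ and $\nabla h=\sum(q_i-q)\nabla\theta_i$. Since the
$D_i$ have bounded overlap,
\[
\|G\|_{Y_\lambda}^2\le\varepsilon^2\|\nabla h\|^2+\|q-h\|^2\le CE .
\]
Next let $v_i$ solve (\ref{E.div}) in $D_i$ with $g=q-q_i$, and extend it by zero.
Since $\diam D_i\le C\varepsilon$, we have
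$\|v_i\|\le C\varepsilon\|\nabla v_i\|$. Hence $v=\sum v_i\in V$ satisfies
\[
\|v\|_{V_\lambda}^2\le CE,\qquad -G(v)=\sum_i\int_{D_i}q\,(q-q_i)=E .
\]
Therefore $E\le C\|G\|^2_{V_\lambda^*}$. This bounds $\gamma_\lambda$ from below
independently of $\lambda$, and Lemma~\ref{L.dual} gives $\beta(\Omega)<1$.

\subsection{}
It remains to prove part (ii). A simply connected planar John domain is inner
uniform; its hyperbolic geodesics satisfy (\ref{E.unif}) (see \cite{GHM,V}). So one
implication follows from part (i).

Conversely, suppose $\beta(\Omega)<1$. By Lemma~\ref{L.dual},
$\gamma_\lambda\ge\gamma>0$ for all $\lambda$. Let $q\in L^2$ have mean zero, and let
\[
m=\sup_{0\ne v\in V}\frac{\ip q{\dv v}}{\|\nabla v\|}.
\]
Then $\|\nabla q\|_{Y_\lambda}^2\le m^2/\gamma$ for every $\lambda>0$. So there are
$k_\lambda\in L^2$ with
\[
\lambda^{-1}\|\nabla(q-k_\lambda)\|^2+\|k_\lambda\|^2\le m^2/\gamma .
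\]
Let $k$ be a weak limit point of $k_\lambda$ as $\lambda\to0$. Then $q-k$ is
constant, so $\|q\|\le\|k\|\le\gamma^{-1/2}m$. By duality, (\ref{E.div}) is solvable
in $\Omega$ for every $g$ of mean zero. Jiang, Kauranen and Koskela
\cite[Corollary 1.1]{JKK} proved that a bounded simply connected planar domain with
this property is a John domain. This finishes the proof of Theorem~\ref{T.main}.

\section{The optimal constant in a polygon}\label{S.polygon}

Let $\Omega$ be a Lipschitz polygon, and take $\lambda=1$. The Cosserat operator
$S=\dv\Delta^{-1}\nabla$ is self-adjoint on the space $L^2_0$ of functions with mean
zero. By \cite[Theorem 3.3]{CCDL}, its essential spectrum is the union of $\{1\}$
and the intervals with endpoints $\frac12\pm\frac{\sin\sigma_j}{2\sigma_j}$.

For a bounded operator $L$ between Hilbert spaces, let $\|L\|_e$ be the supremum of
$\limsup\|Lz_j\|$ over all weakly null sequences in the unit ball. Compact
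perturbations do not change this number. The result just quoted gives
$\|I-S\|_e^2=\beta_*$.

We claim that $\|Q(I-K)\|_e^2=\beta_*$ on $X_1$. We have
\[
\|Q(I-K)z\|_{X_1}^2=\|Q(I-K)z\|^2+\|\dv(I-K)z\|^2 .
\]
The map $Q:X\to L^2$ is compact. Indeed, $Qz$ is the gradient of the solution of the
Neumann problem with right-hand side $\dv z$, and $L^2$ embeds compactly in
$(H^1)^*$. So the first term tends to zero along weakly null sequences. For the
second term, the equation $(1-\Delta)Kz=z-\nabla\dv z$ gives
\[
\dv(I-K)z=(I-S)\dv z+\dv\Delta^{-1}(z-Kz),
\]
and $\dv\Delta^{-1}$ is compact on $L^2$. Hence
$\|Q(I-K)\|_e=\|(I-S)\dv\|_e\le\|I-S\|_e$. For the reverse inequality, let $g_j$ be a
weakly null sequence of unit vectors in $L^2_0$, and let $z_j\in QX$ solve
$\dv z_j=g_j$. Then $z_j$ is weakly null, and $\|z_j\|_{X_1}\to1$ by the compactness
just noted. This proves the claim.

Now consider the inequality
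\begin{equation}\label{E.ess}
\|Q(I-K)z\|_{X_1}^2\le\beta\|z\|_{X_1}^2+C\|Kz\|^2\qquad\text{for all }z\in X .
\end{equation}
The operator $K:X\to L^2$ is compact and injective. By compactness, (\ref{E.ess})
implies $\beta\ge\beta_*$. Conversely, suppose (\ref{E.ess}) fails for $C=j$ at a
unit vector $z_j$, for each $j\ge1$. Then $Kz_j\to0$ in $L^2$, so $z_j$ is weakly
null, and therefore $\beta\le\beta_*$.

By (\ref{E.factor}), the inequality (\ref{E.ess}) is the estimate in
Theorem~\ref{T.polygon} with $\|u-\Delta u\|_{Y_1}$ in place of
$\|\Delta u\|_{Y_1}$. These two quantities differ by at most $\|u\|$, so the theorem
follows.

\section{Stability and well-posedness}\label{S.dyn}

In this section $\Omega$ is inner uniform and $N\in\{2,3\}$. We use
Theorem~\ref{T.main} in the equivalent form $\gamma:=\inf_\lambda\gamma_\lambda>0$.
Taking generating functions turns (\ref{E.scheme}) into a family of stationary
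problems. We solve these first, and then recover the iterates by Cauchy's formula.

\subsection{}
We complexify all spaces. Forms and functionals are antilinear in the test field.

\begin{lemma}\label{L.res}
Let $\tau>0$ and $|\zeta|<1$, and put $\lambda=(1-\zeta)/\tau$, $\mu=|\lambda|$. For
$F\in V^*$ and $H\in QY$, the system
\begin{equation}\label{E.res}
(\lambda-\Delta)w+G=F,\qquad (1-\zeta)G-\zeta B_\lambda Qw=H
\end{equation}
has a unique solution $(w,G)\in V\times QY$. The solution operator is analytic in
$\zeta$, and
\begin{equation}\label{E.resest}
\|w\|_{V_\mu}+\|G\|_{Y_\mu}\le C\bigl(\|F\|_{V_\mu^*}+\|H\|_{Y_\mu}\bigr),
\end{equation}
where $C$ depends only on $\gamma$.
\end{lemma}

\begin{proof}
The system depends polynomially on $\zeta$ and is uniquely solvable at $\zeta=0$. By
the method of continuity it suffices to prove (\ref{E.resest}) for an arbitrary
solution. We omit the index $\mu$ from the norms. The first equation and
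(\ref{E.gamma}) give
\begin{equation}\label{E.G}
\|G\|_Y\le\gamma^{-1/2}\bigl(\|F\|_{V^*}+\|w\|_V\bigr),
\end{equation}
so we only need to bound $w$. Since $G(Pw)=0$, testing the first equation with $w$
gives
\begin{equation}\label{E.test}
a_\lambda(w,w)+G(Qw)=F(w).
\end{equation}
Put $\eta=\gamma/16$.

Suppose first that $|1-\zeta|\le\eta$. Since $\Re\lambda>0$, we have
$\sqrt2\,|a_\lambda(w,w)|\ge\|w\|_V^2$. In the same way
$\sqrt2\,|b_\lambda(y,y)|\ge\|y\|_X^2$, so $\|y\|_X\le\sqrt2\,\|B_\lambda y\|_Y$ for
$y\in X$. As $|\zeta|\ge\frac12$, the second equation gives
$\|Qw\|_X\le2\sqrt2(\eta\|G\|_Y+\|H\|_Y)$. Then (\ref{E.test}) implies
\[
\|w\|_V^2\le\sqrt2\,\|F\|_{V^*}\|w\|_V+4\eta\|G\|_Y^2+4\|G\|_Y\|H\|_Y .
\]
By (\ref{E.G}), $4\eta\|G\|_Y^2\le\frac12(\|F\|_{V^*}^2+\|w\|_V^2)$. The estimate
follows from Young's inequality.

Suppose next that $|1-\zeta|\ge\eta$. We eliminate $G$ from (\ref{E.test}) by means
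of the second equation, and obtain
\[
\lambda\|Pw\|^2+\frac1\tau\|Qw\|^2+\|\nabla w\|^2+\frac{\zeta}{1-\zeta}\|\dv w\|^2
=F(w)-\frac{H(w)}{1-\zeta}.
\]
In the unit disk we have $\Re\frac\zeta{1-\zeta}\ge-\frac12$ and
$\frac1\tau\ge\frac\mu2$. Moreover
$\Re\lambda\ge|1-\zeta|^2/(2\tau)\ge\eta\mu/2$. So the real part of the left side is
at least $\frac\eta2\|w\|_V^2$. The modulus of the right side is at most
$(\|F\|_{V^*}+\eta^{-1}\|H\|_Y)\|w\|_V$.
\end{proof}

\subsection{}
Next we estimate the linear scheme. Write $t_n=n\tau$.

\begin{lemma}\label{L.lin}
Let $(u^n,G^n)$ solve (\ref{E.scheme}) with $u^0\in V$, $G^0\in QY$ and
$F^n=f^n+g^n$, where $f^n\in L^2$ and $g^n\in L^{3/2}$. Then
\[
\|\nabla u^n\|\le C\Bigl(\|\nabla u^0\|+\|G^0\|_{Y_{1/\tau}}
+\Bigl(\tau\sum_{k<n}\|f^k\|^2\Bigr)^{1/2}
+\tau\sum_{k<n}t_{n-k}^{-3/4}\|g^k\|_{L^{3/2}}\Bigr),
\]
where $C$ depends only on $\Omega$.
\end{lemma}

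\begin{proof}
We may assume that only finitely many $f^k$ and $g^k$ are nonzero. The series
\[
w(\zeta)=\sum_{n\ge0}(u^{n+1}-u^0)\zeta^n,\qquad G(\zeta)=\sum_{n\ge0}G^n\zeta^n
\]
converge for small $\zeta$, and they solve (\ref{E.res}) with
\[
F=\sum_{n\ge0}F^n\zeta^n+\frac{\Delta u^0}{1-\zeta},\qquad
H=G^0-\frac{\zeta}{1-\zeta}\nabla\dv u^0 .
\]
By Lemma~\ref{L.res} they extend analytically to the unit disk.

The derivatives $(w',G')$ solve (\ref{E.res}) with right-hand sides
\[
F'+w/\tau\qquad\text{and}\qquad H'+G+B_\lambda Qw-\zeta Qw/\tau .
\]
Both $\|w/\tau\|_{V_\mu^*}$ and $\|Qw/\tau\|_{Y_\mu}$ are at most
$|1-\zeta|^{-1}\|w\|_{V_\mu}$, and $\|B_\lambda Qw\|_{Y_\mu}\le\|w\|_{V_\mu}$. Two
applications of (\ref{E.resest}) therefore give
\begin{equation}\label{E.deriv}
\|\nabla(\zeta w)'\|\le C\Bigl(\|F'\|_{V_\mu^*}+\|H'\|_{Y_\mu}
+\frac{\|F\|_{V_\mu^*}+\|H\|_{Y_\mu}}{|1-\zeta|}\Bigr).
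\end{equation}
Note that $(\zeta w)'=\sum_{n\ge1}n(u^n-u^0)\zeta^{n-1}$. If the right side of
(\ref{E.deriv}) is at most $m|1-\zeta|^{-p}$ with $p>1$, then Cauchy's formula on the
circle $|\zeta|=1-1/(2n)$ yields
\begin{equation}\label{E.cauchy}
\|\nabla(u^n-u^0)\|\le C_p\,m\,n^{p-2}.
\end{equation}
By linearity we may treat the three kinds of data separately.

\emph{The initial data.} Suppose all $F^n$ vanish. From (\ref{E.Y}),
\[
\|G^0\|_{Y_\mu}\le\max\{1,|1-\zeta|^{-1/2}\}\,\|G^0\|_{Y_{1/\tau}} .
\]
So (\ref{E.cauchy}) applies with $p=2$ and
$m=C(\|\nabla u^0\|+\|G^0\|_{Y_{1/\tau}})$.

\emph{The terms $g^k$.} By translation in $n$ we may suppose that $g^0$ is the only
nonzero datum. The Sobolev embedding $V\subset L^6$ gives
\[
\|v\|_{L^3}\le C\|v\|^{1/2}\|\nabla v\|^{1/2}\le C\mu^{-1/4}\|v\|_{V_\mu},
\]
and hence $\|g^0\|_{V_\mu^*}\le C\mu^{-1/4}\|g^0\|_{L^{3/2}}$. So (\ref{E.cauchy})
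applies with $p=\frac54$ and $m=C\tau^{1/4}\|g^0\|_{L^{3/2}}$. It gives
$\|\nabla u^n\|\le C\tau t_n^{-3/4}\|g^0\|_{L^{3/2}}$.

\emph{The terms $f^k$.} Suppose the other data vanish. We compare with the implicit
Stokes scheme. Let $v^0=0$, and define $v^{n+1}\in V_0$ and $\Gamma^n\in QY$ by
\[
\frac{v^{n+1}-v^n}\tau-\Delta v^{n+1}+\Gamma^n=f^n .
\]
Testing with $v^{n+1}-v^n$ gives $\|\nabla v^n\|^2\le\tau\sum_{k<n}\|f^k\|^2$. The
series $v=\sum v^{n+1}\zeta^n$, $\Gamma=\sum\Gamma^n\zeta^n$ and $f=\sum f^n\zeta^n$
converge in the unit disk and satisfy $(\lambda-\Delta)v+\Gamma=f$ and $Qv=0$.
Testing with $v$ and using (\ref{E.gamma}), we find
\[
\|v\|_{V_\mu}+\|\Gamma\|_{Y_\mu}\le C\mu^{-1/2}\|f(\zeta)\| .
\]
The pair $(w-v,G-\Gamma)$ solves (\ref{E.res}) with right-hand sides $0$ and
$-(1-\zeta)\Gamma$. Hence $\|\nabla(w-v)\|\le C\tau^{1/2}\|f(\zeta)\|$. Parseval's
identity on circles of radius tending to $1$ gives
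\[
\sum_n\|\nabla(u^n-v^n)\|^2\le C\tau\sum_k\|f^k\|^2 .
\]
Since $u^n$ does not depend on $f^k$ for $k\ge n$, the lemma follows.
\end{proof}

\subsection{}
We prove part (i) of Theorem~\ref{T.dyn}. By (\ref{E.comm}),
\[
\|G^0\|_{Y_{1/\tau}}^2\le\tau\|\Delta u^0\|^2+\|\nabla u^0\|^2\le M^2 .
\]
For either choice of $R$ we have $\|Rf^n\|\le\|f^n\|$ and
$\|R(u\cdot\nabla u)\|_{L^{3/2}}\le C\|\nabla u\|^2$. Also
$\tau\sum_{k<n}t_{n-k}^{-3/4}\le4t_n^{1/4}$. So Lemma~\ref{L.lin} gives constants
$C_1,C_2\ge1$ such that
\[
\|\nabla u^n\|\le C_1M+C_2\,t_n^{1/4}\max_{k<n}\|\nabla u^k\|^2 .
\]
By induction, $\|\nabla u^n\|\le2C_1M$ as long as $t_n\le(4C_1C_2M)^{-4}$. We define
$2T$ to be this last number.

\subsection{}
We next pass to the limit $\tau\to0$. The data in part (iii) satisfy the hypothesis
of part (i), and $u^0\to u_0$ in $V$; for $u^0$ both statements follow by expanding
in Dirichlet eigenfunctions. From now on constants may depend on $M$, and
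$\tau\le T$.

We need two identities. Testing (\ref{E.scheme}) with $v\in V_0$ and summing gives
\begin{equation}\label{E.A}
\ip{u^n-u^0}{v}=\tau\sum_{k<n}
\bigl(\ip{f^k-u^k\cdot\nabla u^k}{v}-\ip{\nabla u^{k+1}}{\nabla v}\bigr).
\end{equation}
The second line of (\ref{E.scheme}) says that $Qu^n-\tau G^n$ increases by
$\tau\nabla\dv u^{n+1}$ from step $n$ to step $n+1$. Inserting this in the first line
gives
\begin{equation}\label{E.B}
u^{n+1}=Pu^n+Qu^0+\tau\sum_{k=1}^n\nabla\dv u^k+e^n,
\end{equation}
where $e^n=\tau(\Delta u^{n+1}+F^n-G^0)$ satisfies $\|e^n\|_{H^{-1}}\le C\tau^{1/2}$.

By (\ref{E.A}), the norm of $P(u^n-u^m)$ in $V_0^*$ is at most $C|t_n-t_m|^{1/2}$.
The fields $Pu^n$ lie in a fixed compact subset of $PL^2$, and $V_0$ is dense in
$PL^2$. Hence $\|P(u^n-u^m)\|\to0$ as $|t_n-t_m|\to0$, uniformly in $\tau$. Now
(\ref{E.B}) shows that $u^n-u^m\to0$ in $H^{-1}$ as $|t_n-t_m|+\tau\to0$. By the
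bound in $V$, the same holds in $L^2$.

By the Arzel\`a-Ascoli theorem, every sequence $\tau\to0$ has a subsequence along
which the interpolants converge to some $u$, in $C([0,T];L^2)$ and weak-$*$ in
$L^\infty(0,T;V)$. The piecewise constant interpolants have the same limit, and by
interpolation they converge in $L^\infty(0,T;L^3)$. We may therefore pass to the
limit in (\ref{E.A}) and (\ref{E.B}). With $Z$ as in (\ref{E.sol}), the result is
\begin{equation}\label{E.lim}
u(t)-u_0-Z(t)\text{ vanishes on }V_0,\qquad
Qu(t)=Qu_0+\nabla\int_0^t\dv u\,ds .
\end{equation}
By the remarks following (\ref{E.range}), the first statement means that $Z(t)\in Y$
and $PZ(t)=P(u(t)-u_0)$. So (\ref{E.lim}) is equivalent to (\ref{E.sol}), and $u$ is a
solution.

\subsection{}
To prove uniqueness, let $w$ be the difference of two solutions with the same data,
and let $h(t)=\int_0^t\dv w\,ds$. By (\ref{E.lim}), $\nabla h=Qw\in L^2$. Hence
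\[
\frac12\frac{d}{dt}\|h\|^2=\ip{\dv w}{h}=-\|\nabla h\|^2\le0 .
\]
So $h=0$ and $\dv w=0$. The same argument shows that $\dv u=0$ when $\dv u_0=0$, and
then (\ref{E.lim}) is the usual weak form of the Navier-Stokes equations.

Now $w\in L^\infty(0,T;V_0)$ and $\partial_tw\in L^\infty(0,T;V_0^*)$. The difference
of the two convection terms is bounded in $L^{3/2}$ by $C\|\nabla w\|$. Testing with
$w$ gives
\[
\frac12\frac d{dt}\|w\|^2+\|\nabla w\|^2\le C\|\nabla w\|\,\|w\|_{L^3}
\le\|\nabla w\|^2+C\|w\|^2 .
\]
By Gronwall's inequality, $w=0$. Uniqueness also implies that the whole family of
interpolants converges. Theorem~\ref{T.dyn} is proved.

\section{Proof of Theorem \ref{T.weights}}\label{S.weights}

We construct a compactly supported field in the infinite sector, and then shrink it
into the corner. Use polar coordinates in which the sector is $|\theta|<\sigma/2$,
and put
\[
s=\log r,\qquad \kappa=\pi/\sigma\in(\tfrac12,\tfrac45],\qquad
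c_\sigma=\sin(\sigma/2)>0 .
\]

\subsection{}
The radial profile is provided by the following lemma.

\begin{lemma}\label{L.profile}
There are $\vartheta\in(0,1)$ and a smooth function $\phi\ge0$ on $\R$ with these
properties: $\phi(s)=e^{-(1-\kappa)s}$ for $s\le0$, $\phi(s)=0$ for large $s$,
$\phi'<0$ wherever $\phi>0$, and
\begin{equation}\label{E.profile}
|\phi''+2\phi'+(1-\kappa^2)\phi|(s)\le
\vartheta\,\frac{c_\sigma\kappa^2}{\pi}\int_\R\frac{-\phi'(s+t)}{\cosh\kappa t}\,dt
\qquad\text{for all }s\in\R .
\end{equation}
\end{lemma}

\begin{proof}
We begin with the exponentials $e^{-ms}$. We claim that
\begin{equation}\label{E.exp}
0\le\kappa^2-(1-m)^2<\frac{c_\sigma\kappa^2}{\pi}\int_\R\frac{me^{-mt}}{\cosh\kappa t}\,dt
\qquad\text{for }1-\kappa\le m\le1 .
\end{equation}
This is clear for $m=1-\kappa$, where the middle term vanishes, and for $m\ge\kappa$,
where the integral diverges. For $1-\kappa<m<\kappa$, the right side equals
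$\kappa mc_\sigma/\cos(m\sigma/2)$. This exceeds $\kappa m$, because
$(\sigma-\pi)/2<m\sigma/2<\pi/2$. The claim now follows from
\[
\kappa m-\kappa^2+(1-m)^2=\Bigl(m-1+\frac\kappa2\Bigr)^2
+\kappa\Bigl(1-\frac{5\kappa}4\Bigr)\ge0 .
\]
By monotone convergence and compactness of $[1-\kappa,1]$, there are $L<\infty$ and
$\vartheta<1$ such that (\ref{E.exp}) remains true with $\vartheta\int_{-L}^L$ in place
of $\int_\R$.

Let $m(s)$ be smooth, equal to $1-\kappa$ for $s\le0$ and to $1$ for large $s$, with
$0\le m'\le\eta$. Put $\phi_0(s)=\exp(-\int_0^sm)$. Uniformly for $s\in\R$ and
$|t|\le L$, we have
\begin{align*}
(\phi_0''+2\phi_0'+(1-\kappa^2)\phi_0)/\phi_0&=(1-m)^2-\kappa^2+O(\eta),\\
-\phi_0'(s+t)/\phi_0(s)&=m(s)e^{-m(s)t}+O(\eta).
\end{align*}
So we can fix $\eta>0$ so small that $\phi_0$ satisfies (\ref{E.profile}), even with
the integral restricted to $|t|\le L$.

Finally let $\phi(s)=\phi_0(s)\chi_0(s-s_0)$, where $s_0$ is large and $\chi_0$ is
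smooth, nonincreasing, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. Then
(\ref{E.profile}) holds for $s\le s_0-L$ and for $s\ge s_0+1$. For the remaining $s$,
the left side is at most $Ce^{-s_0}$. The part of the integral where $-1\le s+t\le0$
is at least $ce^{-\kappa s_0}$. Here $C$ and $c$ do not depend on $s_0$. Since
$\kappa<1$, (\ref{E.profile}) holds everywhere once $s_0$ is large enough.
\end{proof}

\subsection{}
In the sector, define a field with Cartesian components
\[
U=\bigl(0,\ \kappa^{-1}r\,\phi(s)\cos\kappa\theta\bigr).
\]
It vanishes on the two sides and for $r\ge r_1$, where $r_1=e^{s_0+1}$. It satisfies
$|\nabla U|\le Cr^{\kappa-1}$ and
\begin{equation}\label{E.lapU}
r|\Delta U|=\kappa^{-1}|\phi''+2\phi'+(1-\kappa^2)\phi|\cos\kappa\theta .
\end{equation}
In particular $\Delta U$ is bounded and vanishes for $r\le1$.

The vorticity $\curl U=\partial_1U_2$ equals $c_\sigma\phi(s)$ on both sides. Let
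$\psi$ be the harmonic function with these boundary values given by Poisson's
formula in the strip of the variables $(s,\theta)$:
\[
\psi(s,\theta)=c_\sigma\int_\R \mathcal P(t,\theta)\phi(s+t)\,dt,\qquad
\mathcal P(t,\theta)=\frac\kappa\pi\,
\frac{\cosh\kappa t\,\cos\kappa\theta}{\cosh^2\kappa t-\sin^2\kappa\theta}.
\]
The integral converges because $1-\kappa<\kappa$. The kernel is even in $t$, has
integral $1$, and is at least $\frac\kappa\pi\cos\kappa\theta/\cosh\kappa t$. Since
$r|\nabla\psi|\ge-\partial_s\psi$ and $\phi'\le0$, we deduce from (\ref{E.profile}) and
(\ref{E.lapU}) that
\begin{equation}\label{E.dom}
|\Delta U|\le\vartheta|\nabla\psi| .
\end{equation}

We also have
\begin{equation}\label{E.lower}
|\nabla\psi|\ge c\,r^{\kappa-2}\qquad\text{for }r\le r_1 .
\end{equation}
For $r\le1$ this follows by keeping only the part $t\le0$ of the integral for
$-\partial_s\psi$. For $1\le r\le r_1$ it suffices, by compactness, to see that
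$\nabla\psi$ has no zeros up to the boundary. Now $\partial_s\psi<0$ in the interior
and at boundary points where $\phi>0$. At boundary points where $\phi=0$, Hopf's
lemma gives $\partial_\theta\psi\ne0$.

It remains to record the behavior at $0$ and at $\infty$. Since
$\phi\le e^{-(1-\kappa)s}$, we have $\psi=O(r^{\kappa-1})$. So for $r<1$ the function
$\curl U-\psi$ is harmonic, vanishes on the sides, and is $O(r^{\kappa-1})$. As
$1-\kappa<\kappa$, its Fourier expansion contains only the powers $r^{j\kappa}$ with
$j\ge1$. Hence it belongs to $H^1$ near the vertex. As $r\to\infty$, Poisson's formula
gives $|\psi|+r|\nabla\psi|=O(r^{-\kappa})$. So $\psi$ has a harmonic conjugate $p$
such that
\[
\nabla p=\nabla^\perp\psi,\qquad p=O(r^{-\kappa})\quad\text{as }r\to\infty,
\]
where $\nabla^\perp=(-\partial_2,\partial_1)$.

\subsection{}
After a rigid motion, $\Omega$ coincides with the sector in a ball $r<3r_0$. Let $\chi$
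be a smooth radial function equal to $1$ for $r\le r_0$ and to $0$ for $r\ge2r_0$. For
$0<\varepsilon<\min\{1,r_0/(2r_1)\}$, put
\[
u(x)=\varepsilon U(x/\varepsilon),\qquad
\psi_\varepsilon(x)=\psi(x/\varepsilon),\qquad p_\varepsilon(x)=p(x/\varepsilon).
\]
Then $u\in V$, and $\Delta u$ is bounded and vanishes near the vertex. From
$\Delta u=\nabla\dv u+\nabla^\perp\curl u$ we obtain
\[
\Delta u=\nabla(\dv u+\chi p_\varepsilon)+\nabla^\perp(\curl u-\chi\psi_\varepsilon)+g,
\qquad g=\psi_\varepsilon\nabla^\perp\chi-p_\varepsilon\nabla\chi .
\]
Here $\curl u-\chi\psi_\varepsilon\in H^1_0(\Omega)$, so the second term lies in $PL^2$.
Also $\|g\|\le C\varepsilon^\kappa$. The first term is therefore a square integrable
gradient, and (\ref{E.comm}) gives
\[
[\Delta,P]u=\nabla(\chi p_\varepsilon)+Qg .
\]
Since $g=0$ for $r<r_0$, the field $Qg$ is, in this region, the gradient of a harmonic
function with finite energy and zero Neumann data on the sides. Its Fourier expansion
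shows that $|Qg|\le C\varepsilon^\kappa r^{\kappa-1}$ for $r\le r_0/2$.

Consider the region $r\le\varepsilon r_1$, which contains the support of $u$. There
$\chi=1$, and by (\ref{E.lower}),
\[
|\nabla p_\varepsilon|\ge c\,\varepsilon^{1-\kappa}r^{\kappa-2},\qquad
|\nabla u|\le C\varepsilon^{1-\kappa}r^{\kappa-1}.
\]
Using $\kappa>\frac12$ and (\ref{E.dom}), we conclude that in this region
\[
|Qg|+|\nabla u|\le C\varepsilon|\nabla p_\varepsilon|,\qquad
|\Delta u|\le\vartheta|\nabla p_\varepsilon| .
\]
Let $\beta_0=1/\vartheta$. If $\varepsilon$ is small enough, then
\[
\beta_0|\Delta u|^2+C_0|\nabla u|^2
\le(\vartheta+C_0C^2\varepsilon^2)|\nabla p_\varepsilon|^2
\le(1-C\varepsilon)^2|\nabla p_\varepsilon|^2\le|[\Delta,P]u|^2
\]
for $r\le\varepsilon r_1$. Elsewhere in $\Omega$ the left side is zero. This proves
Theorem~\ref{T.weights}.

\end{document}
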